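\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{Periodic Nonlinear Schr\"odinger Equation:\\ A Short Existence Proof via Gradient Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof that the superlinear subcritical periodic Schr\"odinger equation has a nontrivial,
exponentially decaying solution when $0$ lies in a spectral gap. The key step is to take the weak limit of
finite dimensional gradient trajectories rather than of critical points. This replaces both the weak-topology
deformation theory and the periodic approximations used in earlier proofs.
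\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note concerns the stationary nonlinear Schr\"odinger equation
\begin{equation}\label{e1}
-\Delta u+V(x)u=\pm f(x,u),\quad x\in\R^N,
\end{equation}
with coefficients periodic in $x$. Its localized solutions describe, among other things, gap solitons in photonic
crystals \cite{pank}. When $0$ lies in a finite gap of the spectrum of $-\Delta+V$, the action functional has two
unpleasant features at once. Its quadratic part has infinite dimensional positive and negative subspaces, and its
nonlinear part is not compact.

Two methods are known to handle this situation without convexity or monotonicity assumptions on the nonlinearity.
The first goes back to C.~Troestler and M.~Willem \cite{t-will} and to W.~Kryszewski and A.~Szulkin \cite{k-sz}
(see also \cite{will}, Chapter~6). One introduces an auxiliary weak-strong topology, builds a pseudo-gradient field
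from a partition of unity in that topology, proves that its flow is continuous in the same topology and is locally a
finite dimensional perturbation of the identity, and applies a degree theory for such maps. T.~Bartsch and Y.~Ding
\cite{ba-ding} simplified this argument, but a deformation of this kind remains at its core. The same is true of the
later variants \cite{s-z, c-w-x, b-b, c-s}; see \cite{bieg} for a recent survey.

The second method is due to A.~Pankov and K.~Pfl\"uger \cite{p-pf, pank}. One solves (\ref{e1}) on large tori by
the linking theorems of Rabinowitz and of Benci and Rabinowitz, compares the spectra on the tori with the spectrum on
$\R^N$, proves estimates uniform in the period, and lets the period tend to infinity. There is also the elegant
reduction of A.~Szulkin and T.~Weth \cite{sz-w}, but it requires $f(x,u)/|u|$ to be increasing in $u$ and so does not
cover the theorem below.

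Our hypotheses are those of \cite{pank}. Put $F(x,u)=\int_0^uf(x,s)\,ds$, and let $L$ be the self-adjoint operator
$-\Delta+V$ in $L^2(\R^N)$. Pointwise conditions are understood for a.e. $x$.
\begin{description}
\item[$(i)$] {\em The potential $V$ belongs to $L^\infty(\R^N)$ and is $\mathbb{Z}^N$-periodic.}
\item[$(ii)$] {\em The function $f(x,u)$ is measurable and $\mathbb{Z}^N$-periodic in $x$, and continuous in $u$.}
\item[$(iii)$] {\em $|f(x,u)|\leq C(1+|u|^{p-1})$ for some $p\in(2,2^*)$. Here $2^*=2N/(N-2)$ for $N\geq3$, and
$2^*=\infty$ otherwise.}
\item[$(iv)$] {\em $f(x,u)=o(|u|)$ as $u\to0$, uniformly in $x$.}
\item[$(v)$] {\em For some $q>2$ and all $u\neq0$ one has $0<qF(x,u)\leq uf(x,u)$.}
\item[$(vi)$] {\em $0\notin\sigma(L)$. If the sign in (\ref{e1}) is `$-$', then also $\inf\sigma(L)<0$.}
\end{description}

We give a new proof of the principal result of \cite{pank}.

\begin{Theorem}\label{t0}
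If $(i)$--$(vi)$ hold, then (\ref{e1}) has a weak solution $u\in H^1(\R^N)$, $u\neq0$. The function $u$ is continuous,
and $|u(x)|\leq Ce^{-\lambda|x|}$ for some $C,\lambda>0$.
\end{Theorem}

The idea is as follows. Galerkin critical points of the action $J$ are of little use here: they may tend weakly to zero,
and they cannot be shifted back because Galerkin spaces are not translation invariant. So we keep whole trajectories of
the Galerkin gradient flows. In finite dimensions, linking gives a trajectory that starts in a fixed half-ball and stays
above a fixed positive level for a long time. Along a gradient trajectory,
$$
J(u(t))=J(u(0))-\int_0^t\|\dot u\|^2\,ds .
$$
The first term on the right is weakly upper semicontinuous on the half-ball, and the integral is weakly lower
semicontinuous. Hence {\em passing to a weak limit can only raise the action}. The limit is a gradient trajectory of $J$
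itself that stays above the same level forever, and therefore carries a Palais--Smale sequence. We need no auxiliary
topology, pseudo-gradient, deformation lemma, minimax class or problem on a torus, and we quote no critical point
theorem. The only topological tool is the Brouwer degree.

This argument occupies Section~\ref{s1} and is, to our knowledge, new. Its ingredients have predecessors. The linking
sets and the homotopy are those of P.~H.~Rabinowitz \cite{rab}, and the Palais--Smale sequence obtained is that of
Kryszewski and Szulkin \cite{k-sz}, under hypotheses modelled on theirs. Galerkin approximation of trajectories underlies
the Conley index of \cite{g-i-p, i-r}, where the nonlinearity is compact. Linking for semiflows is studied in
\cite{l-s-s}. Lower semicontinuity of the dissipation is a standard way to pass to the limit in gradient flows
(see, e.g., \cite{sa-se}).

Sections~\ref{s2}--\ref{s4} contain the remaining steps, in full and for both signs at once. They are streamlined
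versions of known arguments. The use of Fatou's lemma in Lemma~\ref{l1} follows \cite{sz-w}, inequality (\ref{lions}) is
a form of the lemma of P.~L.~Lions \cite{lions}, and the exponential weight is the method of \cite{c-t, agmon}.

\section{An abstract critical point theorem}\label{s1}

Let $H=Y\oplus Z$ be an orthogonal decomposition of a separable real Hilbert space. We write $u=u^-+u^+$ with
$u^-\in Y$, $u^+\in Z$, and denote by $J'(u)\in H$ the gradient of $J\in C^1(H)$. Given a unit vector $e\in Z$ and
numbers $\rho>r>0$, put
\begin{gather*}
M=\{u=y+se:\ y\in Y,\ s\geq0,\ \|u\|\leq\rho\},\\
M_0=\{u\in M:\ u\in Y\ \mbox{or}\ \|u\|=\rho\},\qquad S=\{z\in Z:\ \|z\|=r\}.
\end{gather*}

We use the following consequence of the homotopy invariance of the Brouwer degree. Let $D$ be a compact convex subset of
a finite dimensional space $X$, and let $h_t:D\to X$, $0\leq t\leq T$, be a continuous homotopy with no zeros on
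$\partial D$. If $h_0(u)=u-u_*$ for an interior point $u_*$ of $D$, then $h_T$ has a zero.

\begin{Theorem}\label{t1}
Suppose that $J\in C^1(H)$ has the following properties:
\begin{description}
\item[$(j)$] if $u_n\wto u$, then $J'(u_n)\wto J'(u)$;
\item[$(jj)$] if $u_n\in M$ and $u_n\wto u$, then $\limsup J(u_n)\leq J(u)$;
\item[$(jjj)$] $b:=\inf_SJ>a:=\sup_{M_0}J$.
\end{description}
Then there is a $C^1$ curve $u:[0,\infty)\to H$ such that
$$
u(0)\in M,\qquad \dot u=-J'(u),\qquad J(u(t))\geq b\quad\mbox{for all }t\geq0.
$$
In particular, there is a sequence $u_n$ with $b\leq J(u_n)\leq J(u(0))$ and $J'(u_n)\to0$.
\end{Theorem}

{\em Proof\/}. Choose increasing finite dimensional subspaces $H_k=Y_k\oplus Z_k$ with dense union, where
$Y_k\subset Y$ and $e\in Z_k\subset Z$. Let $\Pi_k$ be the orthogonal projection onto $H_k$. Mollifying $J|_{H_k}$ and
cutting it off, we get $J_k\in C_0^\infty(H_k)$ such that
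\begin{equation}\label{appr}
|J_k(u)-J(u)|+\|J_k'(u)-\Pi_kJ'(u)\|\leq 1/k\quad\mbox{for }u\in H_k,\ \|u\|\leq\rho+k.
\end{equation}
We consider only $k>2/(b-a)$.

{\em Step 1: finite dimensional trajectories}. Let $\eta$ be the flow of $-J_k'$ on $H_k$. On the half-ball
$D=M\cap H_k$ of the space $X=Y_k\oplus\R e$ define
$$
h_t(u)=\eta(t,u)^-+\bigl(\|\eta(t,u)^+\|-r\bigr)e\in X,\qquad 0\leq t\leq k.
$$
Then $h_0(u)=u-re$, and $h_t(u)=0$ if and only if $\eta(t,u)\in S$. This cannot happen for
$u\in\partial D=M_0\cap H_k$, because then $J_k(\eta(t,u))\leq J_k(u)\leq a+1/k$, whereas $J_k\geq b-1/k$ on $S\cap H_k$.
So $h_k$ has a zero. In other words, there is a solution $u_k$ of $\dot u_k=-J_k'(u_k)$ with $u_k(0)\in M$ and
$u_k(k)\in S$. It satisfies
\begin{equation}\label{diss}
\int_0^k\|\dot u_k\|^2\,dt=J_k(u_k(0))-J_k(u_k(k))\leq J(u_k(0))-b+2/k.
\end{equation}

{\em Step 2: the weak limit}. Since $M$ is bounded, closed and convex, we may assume that $u_k(0)\wto u_0\in M$. Let
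$v_k=\dot u_k$ on $[0,k]$ and $v_k=0$ on $(k,\infty)$. By (\ref{diss}) and $(jj)$, the sequence $v_k$ is bounded in
$L^2(0,\infty;H)$, and a subsequence converges weakly to some $v$ with
\begin{equation}\label{diss2}
\int_0^\infty\|v\|^2\,dt\leq J(u_0)-b.
\end{equation}
Define the continuous curve $u(t)=u_0+\int_0^tv\,ds$. Fix $T>0$. For $t\leq T\leq k$ we have
$u_k(t)=u_k(0)+\int_0^tv_k\,ds$, so that $\|u_k(t)\|\leq\rho+C\sqrt T$ and $u_k(t)\wto u(t)$. Hence (\ref{appr}) applies
to $u_k(t)$ for large $k$, and $(j)$ gives
$$
v_k(t)=-\Pi_kJ'(u_k(t))+O(1/k)\wto-J'(u(t)),\qquad 0\leq t\leq T.
$$
These vectors are uniformly bounded, because $(j)$ forces $J'$ to be bounded on bounded sets. By dominated convergence,
$v=-J'(u)$ a.e. Thus $u$ is of class $C^1$, $\dot u=-J'(u)$, and (\ref{diss2}) yields
$$
J(u(t))=J(u_0)-\int_0^t\|v\|^2\,ds\geq b .
$$
Finally, $\|J'(u(t))\|^2$ is integrable on $(0,\infty)$, so $J'(u(t_n))\to0$ for some $t_n\to\infty$. \eproof

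\section{Variational setting}\label{s2}

From now on $(i)$--$(vi)$ are in force, and $|\cdot|_s$ is the norm of $L^s(\R^N)$. Let $A=\pm L$, with the sign taken
from (\ref{e1}). The equation becomes $Au=f(x,u)$, and the form of $A$ on $E=H^1(\R^N)$ is
$$
B(u,v)=\pm\int_{\R^N}(\nabla u\cdot\nabla v+Vuv)\,dx .
$$
By $(vi)$, the functions $|\mu|$ and $\mu+1+|V|_\infty$ are comparable on $\sigma(L)$. Therefore
$(u,v)=(|A|^{1/2}u,|A|^{1/2}v)_{L^2}$ is an inner product on $E$ whose norm $\|\cdot\|$ is equivalent to the usual one.
Integer translations commute with $A$, so they are isometries of $E$.

Let $Y$ and $Z$ consist of the elements of $E$ lying in the negative and the positive spectral subspace of $A$,
respectively. Then $E=Y\oplus Z$ orthogonally and $B(u,v)=(u^+-u^-,v)$. In particular,
\begin{equation}\label{gap}
\|u\|=\sup_{\|v\|=1}B(u,v).
\end{equation}
Moreover, $Z\neq\{0\}$. For the sign `$+$' this holds because $L$ is unbounded above, and for the sign `$-$' it is
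part of $(vi)$. We fix a unit vector $e\in Z$.

By $(iii)$ and $(iv)$, to each $\varepsilon>0$ there corresponds $C_\varepsilon$ with
\begin{equation}\label{gr}
|f(x,s)|\leq\varepsilon|s|+C_\varepsilon|s|^{p-1}.
\end{equation}
As usual, (\ref{gr}) and the Sobolev embedding imply that the action
$$
J(u)=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\int_{\R^N}F(x,u)\,dx
$$
belongs to $C^1(E)$, with
$$
(J'(u),v)=B(u,v)-\int_{\R^N}f(x,u)v\,dx .
$$
It is invariant under integer translations, and its critical points are the weak solutions of (\ref{e1}) in $E$.
Recall also Rellich's theorem: if $u_n\wto u$ in $E$, then $u_n\to u$ in $L^p_{\rm loc}$, and hence a.e. along a
subsequence.

\begin{lemma}\label{l1}
For suitable $\rho>r>0$ the functional $J$ satisfies $(j)$--$(jjj)$, with $b>0$.
\end{lemma}

{\em Proof\/}. $(j)$ Let $u_n\wto u$. By Rellich's theorem and $(iii)$, $f(x,u_n)\to f(x,u)$ in $L^1_{\rm loc}$. Hence
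$(J'(u_n),v)\to(J'(u),v)$ for all $v\in C_0^\infty(\R^N)$. This suffices, since $J'(u_n)$ is bounded by (\ref{gr}).

$(jj)$ On $M$ the component $u^+$ ranges over a line, so $\|u^+\|^2$ is weakly continuous there. The terms $\|u^-\|^2$
and $\int F(x,u)\,dx$ are weakly sequentially lower semicontinuous, the latter by Fatou's lemma since $F\geq0$.

$(jjj)$ Taking $\varepsilon$ small in (\ref{gr}), we get $J(z)\geq\frac14\|z\|^2-C\|z\|^p$ for $z\in Z$. So $b>0$ if $r$
is small. Clearly $J\leq0$ on $Y$. It remains to show that $J\leq0$ on $Y\oplus\R e$ outside some ball.

Suppose that $u_n\in Y\oplus\R e$, $\|u_n\|\to\infty$ and $J(u_n)>0$. For $w_n=u_n/\|u_n\|$ we have
\begin{equation}\label{fat}
0\leq\int_{\R^N}\frac{F(x,u_n)}{\|u_n\|^2}\,dx<\frac12\bigl(\|w_n^+\|^2-\|w_n^-\|^2\bigr)\leq\frac12 .
\end{equation}
We may assume that $w_n\to w$ weakly and a.e. By (\ref{fat}), $\|w_n^+\|^2>1/2$, and $w_n^+\in\R e$, so $w\neq0$.
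Integration of $(v)$ gives $F(x,s)\geq|s|^q\min\{F(x,1),F(x,-1)\}$ for $|s|\geq1$, and this minimum is positive a.e.
Since $q>2$, the integrand in (\ref{fat}) tends to infinity a.e. on the set where $w\neq0$. This contradicts Fatou's
lemma. \eproof

\section{Passage to the limit and finite action solutions}\label{s3}

Put $I(u)=\int_{\R^N}f(x,u)u\,dx$. Assumption $(v)$ gives
\begin{equation}\label{ar}
\Bigl(\frac12-\frac1q\Bigr)I(u)\leq J(u)-\frac12(J'(u),u)\leq\frac12I(u).
\end{equation}

\begin{lemma}\label{l2}
If $J(u_n)$ is bounded above and $J'(u_n)\to0$, then $u_n$ is bounded in $E$.
\end{lemma}

{\em Proof\/}. For all $s,t\in\R$,
\begin{equation}\label{pt}
|f(x,s)t|\leq f(x,s)s+C(t^2+|t|^p).
\end{equation}
Indeed, the first term on the right suffices if $|t|\leq|s|$, and by (\ref{gr}) the second suffices if $|s|\leq|t|$.
Apply (\ref{pt}) with $s=u_n(x)$ and $t=v(x)$, where $\|v\|=1$. By (\ref{gap}) and then (\ref{ar}),
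$$
\|u_n\|\leq\|J'(u_n)\|+I(u_n)+C\leq C'+o(1)\|u_n\| ,
$$
and the claim follows. \eproof

\begin{Theorem}\label{t3}
The functional $J$ has a nonzero critical point in $E$.
\end{Theorem}

{\em Proof\/}. Theorem~\ref{t1} and Lemmas~\ref{l1} and \ref{l2} provide a bounded sequence $u_n$ with
$J(u_n)\geq b>0$ and $J'(u_n)\to0$. By (\ref{ar}) and (\ref{gr}),
$$
2b-o(1)\leq I(u_n)\leq\varepsilon|u_n|_2^2+C_\varepsilon|u_n|_p^p .
$$
Choosing $\varepsilon$ small, we see that $\liminf|u_n|_p>0$. The Sobolev inequality on the cubes $Q_m=m+(0,1)^N$,
$m\in\mathbb{Z}^N$, gives
\begin{equation}\label{lions}
|u_n|_p^p\leq\sup_m\|u_n\|_{L^p(Q_m)}^{p-2}\sum_m\|u_n\|_{L^p(Q_m)}^2\leq C\sup_m\|u_n\|_{L^p(Q_m)}^{p-2}\,\|u_n\|^2 .
\end{equation}
So there are $\delta>0$ and $m_n\in\mathbb{Z}^N$ such that $\|u_n\|_{L^p(Q_{m_n})}\geq\delta$ for large $n$. The shifted
sequence $\tilde u_n=u_n(\cdot+m_n)$ is still bounded, and $J'(\tilde u_n)\to0$. Let $u$ be the weak limit of a
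subsequence. Then $\|u\|_{L^p(Q_0)}\geq\delta$ by Rellich's theorem, and $J'(u)=0$ by $(j)$. \eproof

\section{Exponential decay}\label{s4}

Together with Theorem~\ref{t3}, the next result proves Theorem~\ref{t0}.

\begin{Theorem}\label{t4}
Every weak solution $u\in E$ of (\ref{e1}) is continuous, and $w=e^{\lambda|x|}|u|$ is bounded for some $\lambda>0$.
\end{Theorem}

{\em Proof\/}. {\em Step 1: $w\in L^p$}. Let $0<\lambda\leq1/2$ and $\phi=\exp(\lambda\min\{|x|,n\})$. This is a bounded
Lipschitz function with $|\nabla\phi|\leq\lambda\phi$. For $v\in E$ the equation gives
$$
B(\phi u,v)=\int_{\R^N}f(x,u)\phi v\,dx\pm\int_{\R^N}\nabla\phi\cdot(u\nabla v-v\nabla u)\,dx .
$$
Since $\phi|\nabla u|\leq|\nabla(\phi u)|+\phi|u|$, the second integral is at most $C\lambda\|\phi u\|\,\|v\|$ in
absolute value. In the first we use (\ref{gr}) and H\"older's inequality, treating $|x|>R$ and $|x|\leq R$ separately.
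With $\delta_R=\|u\|_{L^p(|x|>R)}$, formula (\ref{gap}) then yields
$$
\|\phi u\|\leq C\bigl(\lambda+\varepsilon+C_\varepsilon\delta_R^{p-2}\bigr)\|\phi u\|+CC_\varepsilon e^{R}|u|_p^{p-1},
$$
where $C$ does not depend on $n,\lambda,\varepsilon,R$. Fix $\lambda$ and $\varepsilon$ small, and then $R$ large, so
that the coefficient of $\|\phi u\|$ on the right is at most $1/2$. Then $\|\phi u\|$, and with it $|\phi u|_p$, is
bounded independently of $n$. By monotone convergence, $w\in L^p$.

{\em Step 2: $w\in L^\infty$}. We have $(1-\Delta)u=g$, where $g=(1-V)u\pm f(x,u)$ belongs to $L^2+L^{p/(p-1)}$. Hence
$u=G*g$ with
$$
G(x)=\int_0^\infty(4\pi t)^{-N/2}e^{-t-|x|^2/(4t)}\,dt .
$$
Put $K=e^{\lambda|x|}G$. By (\ref{gr}) and the triangle inequality in the exponent,
\begin{equation}\label{conv}
w\leq C\,K*(w+|u|^{p-2}w).
\end{equation}
Since $\lambda|x|\leq t/2+|x|^2/(8t)$, Minkowski's inequality gives
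$$
|K|_m\leq C\int_0^\infty e^{-t/2}\,t^{-\frac N2(1-\frac1m)}\,dt<\infty\quad\mbox{if }\ 0\leq1-\frac1m<\frac2N .
$$
Let $\theta=1-2/p$, so that $|u|^{p-2}\in L^{1/\theta}$. As $p<2^*$, we can fix $\kappa$ with
$\theta<\kappa<\min\{1,2/N\}$. By Young's inequality, convolution with $K$ maps $L^\alpha$ into $L^\beta$ whenever
$\alpha\geq1$ and $0\leq1/\alpha-1/\beta\leq\kappa$.

If $w\in L^s$ with $p\leq s<\infty$, then $|u|^{p-2}w\in L^\alpha$, where $1/\alpha=1/s+\theta<1$. So (\ref{conv}) shows
that $w\in L^\beta$ with
$$
1/\beta=\max\{0,\ 1/s-(\kappa-\theta)\}.
$$
Starting from $s=p$, we reach $w\in L^\infty$ in finitely many steps. Finally, $g$ is now bounded and $G\in L^1$, so
$u=G*g$ is continuous. \eproof

\begin{rem}{\em It is noted in \cite{pank} that for $N=1$ one may replace $(iii)$ by the requirement that $f$ be
bounded on $\R\times[-h,h]$ for every $h>0$. The proof above covers this case as well. Indeed, (\ref{gr}) then holds with
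$p=4$ for $|s|\leq h$, with $C_\varepsilon$ depending on $h$, and $H^1(\R)\subset L^\infty(\R)$. We have applied
(\ref{gr}) and $(iii)$ only on bounded subsets of $E$ and, in (\ref{pt}), for $|s|\leq|v(x)|$ with $\|v\|=1$.}
\end{rem}

\end{document}
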